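\documentclass[11pt,letterpaper,oneside]{amsart}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\vs}{\varsigma}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Homotopy moment maps from Cartan cocycles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Callies, Fr\'egier, Rogers and Zambon showed that every cocycle in the Cartan
model determines an equivariant homotopy moment map, given by an explicit
formula. Their proof passes through simplicial de Rham theory. We give a direct
proof of the same formula, for an arbitrary Lie group and an arbitrary cocycle.
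It consists of three commutators, one differentiation of the cocycle equation,
and one Beta integral.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note concerns Lie group actions which preserve a closed differential form.
Its purpose is to give an elementary account of how equivariant cohomology
produces moment maps for such actions.

\subsection{Symplectic geometry}
Let $G$ act on a symplectic manifold $(M,\omega)$. Atiyah and Bott \cite{AB}
observed that $\mu$ is an equivariant moment map precisely when $\omega-\mu$ is
a cocycle in the Cartan model. In this degree the two conditions can be compared
term by term.

\subsection{Forms of higher degree}
If $\omega$ is a closed $(n+1)$-form, the Poisson algebra gives way to a Lie
$n$-algebra $L_\infty(M,\omega)$ \cite{Rogers,Zambon}, and moment maps give way
to the `homotopy moment maps' of \cite{CFRZ}. A Cartan cocycle extending
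$\omega$ may now have many terms. The main theorem of \cite{CFRZ} turns any such
cocycle into a homotopy moment map. Its proof, in Appendix B of that paper,
composes three chain maps to reach the Bott-Shulman-Stasheff complex. It uses
Dupont's simplicial forms, a simplicial connection, and Cartan's extension of
the Chern-Weil homomorphism.

\subsection{Summary of results}
The theorems below are those of \cite{CFRZ}, and our contribution is the proof
of the first. We assume only the Cartan calculus and the Chevalley-Eilenberg
differential.

\subsubsection*{The Cartan model}
Thm.\ \ref{thm:cartan} is \cite[Thm.\ 6.8]{CFRZ}, including the explicit
formula, equivariance and naturality. The idea is to compute with
\emph{invariant} cochains only. On these, commuting the de Rham differential
with a contraction operator gives a multiple of the Chevalley-Eilenberg
differential, so no Lie derivatives remain. The moment map equations then become
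the fundamental theorem of calculus, applied to the one-line identity
\eqref{eq:key}.

\subsubsection*{The Bott-Shulman-Stasheff model}
Thm.\ \ref{thm:BSS} is the companion statement \cite[Thm.\ 6.6]{CFRZ}. Its
original proof is already short, and we include a version of it for
completeness. The Cartan case no longer depends on it.

\subsubsection*{Comparisons with other work}
In Sec.\ \ref{sec:others} we discuss the earlier proofs and the origin of the
ideas used here.

\section{Preliminaries}

Our conventions agree with \cite{CFRZ}. We put $\vs(k)=-(-1)^{k(k+1)/2}$, so
that $\vs(k-1)=(-1)^k\vs(k)$.

\subsection{Group actions}
Let $G$ be a finite-dimensional Lie group, not necessarily compact or connected,
acting on the left of a manifold $M$. For $x$ in its Lie algebra $\g$, set
$v_x|_p=\frac{d}{dt}\exp(-tx)\cdot p\,|_{t=0}$. An element $g$ acts on
$\Omega(M)$ by pullback along $g^{-1}$, so $x$ acts by $\cL_{v_x}$. Fix a basis
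$e_a$ of $\g$ with dual basis $\theta^a$, and write $\iota_a$ and $\cL_a$ for
the contraction and Lie derivative along $v_{e_a}$. Repeated basis indices are
summed.

\subsection{Cochains}
Consider the graded commutative algebra
\[
C=\Lambda(\g^\vee)\otimes\Omega(M).
\]
For $\phi\in C$, we denote by $\phi_k$ its component in
$\Lambda^k(\g^\vee)\otimes\Omega(M)$, viewed as an alternating map
$\g^{k}\to\Omega(M)$. The identification is normalized so that every
$k$-linear map $T\colon\g^k\to\Omega(M)$ satisfies
\begin{equation}\label{eq:alt}
\theta^{a_1}\cdots\theta^{a_k}\,T(e_{a_1},\dots,e_{a_k})=k!\,\Alt_kT,
\end{equation}
where
$\Alt_kT(x_1,\dots,x_k)=\frac1{k!}\sum_\sigma(-1)^\sigma
T(x_{\sigma(1)},\dots,x_{\sigma(k)})$.

The Chevalley-Eilenberg differential with trivial coefficients,
\[
(\delta\phi)(x_1,\dots,x_{k+1})=\sum_{j<l}(-1)^{j+l}
\phi([x_j,x_l],x_1,\dots,\widehat{x_j},\dots,\widehat{x_l},\dots,x_{k+1}),
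\]
is an odd derivation of $C$ which kills $\Omega(M)$. Define even elements $b^a$
by
\[
b^a\otimes e_a=\tfrac12\,\theta^p\theta^q\otimes[e_p,e_q].
\]
Then $\delta\theta^a=-b^a$, and therefore $\delta b^a=0$. The operators $d$,
$\iota_a$ and $\cL_a$ extend to $C$ by the Koszul sign rule. Thus $d$ and
$\iota_a$ anticommute with $\delta$ and with multiplication by $\theta^c$. The
total differential is $\bd=d+\delta$.

\subsection{Contractions}
We use two operators on $C$:
\[
J=-\theta^a\iota_a,\qquad K=b^a\iota_a .
\]
The operator $K$ is odd, while $J$ is nilpotent and preserves the total degree.
For $\lambda\in\Lambda(\g^\vee)$ and $\beta\in\Omega(M)$ we have
$J(\lambda\beta)=-\lambda\theta^a\iota_a\beta$, and so
\begin{equation}\label{eq:Jm}
J^m(\lambda\beta)=(-1)^m\lambda\,\theta^{a_1}\cdots\theta^{a_m}\,
\iota_{a_m}\cdots\iota_{a_1}\beta .
\end{equation}
Taking $\lambda=1$ and using Eq.\ \eqref{eq:alt} gives
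\begin{equation}\label{eq:expJ}
(e^J\beta)_k(x_1,\dots,x_k)=(-1)^k\iota_{v_{x_k}}\cdots\iota_{v_{x_1}}\beta .
\end{equation}
Since $g\cdot\iota_{v_x}\beta=\iota_{v_{\Ad_gx}}(g\cdot\beta)$, the operators
$J$ and $K$ commute with the diagonal action of $G$ on $C$, as do $d$ and
$\delta$. All four therefore preserve the subspace $C^G$ of invariant cochains.

\section{Homotopy moment maps}

Let $\omega$ be a closed $G$-invariant $(n+1)$-form, with $n\ge1$. A homotopy
moment map is an $L_\infty$-morphism $\g\to L_\infty(M,\omega)$ whose first
component sends $x$ to a Hamiltonian form for $v_x$. We work with this
definition written out in components, as in \cite[Sec.\ 5]{CFRZ}.

\begin{defi}
A \textbf{homotopy moment map} for $\omega$ is a collection of maps
$f_k\in\Lambda^k(\g^\vee)\otimes\Omega^{n-k}(M)$, $1\le k\le n$, such that
\begin{equation}\label{eq:mm}
(\delta f_{k-1})(x_1,\dots,x_k)+d\bigl(f_k(x_1,\dots,x_k)\bigr)
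+\vs(k)\,\iota_{v_{x_k}}\cdots\iota_{v_{x_1}}\omega=0
\end{equation}
for $1\le k\le n+1$, where $f_0=f_{n+1}=0$. It is \textbf{equivariant} iff every
$f_k$ lies in $C^G$.
\end{defi}

These equations can be collected into one.

\begin{lemma}\label{lem:criterion}
If $\varphi\in C$ has total degree $n$ and $(\bd\varphi+e^J\omega)_k=0$ for all
$k\ge1$, then the maps $f_k=\vs(k)\varphi_k$, $1\le k\le n$, form a homotopy
moment map for $\omega$.
\end{lemma}

\begin{proof}
By Eq.\ \eqref{eq:expJ}, the hypothesis reads
\[
(\delta\varphi_{k-1})(x_1,\dots,x_k)+(-1)^kd\bigl(\varphi_k(x_1,\dots,x_k)\bigr)
+(-1)^k\iota_{v_{x_k}}\cdots\iota_{v_{x_1}}\omega=0 .
\]
Here $\delta\varphi_0=0$ and $\varphi_{n+1}=0$. Multiplying by
$\vs(k-1)=(-1)^k\vs(k)$ gives Eq.\ \eqref{eq:mm}.
\end{proof}

\section{Equivariant cohomology}

\subsection{Moment maps from the Cartan model}
The \textbf{Cartan model} $C_G(M)=(S(\g^\vee)\otimes\Omega(M))^G$ consists of
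the equivariant polynomial maps $P\colon\g\to\Omega(M)$, with $\g^\vee$ in
degree $2$. We regard $P$ as a polynomial in the coordinates $\xi^a$ of
$x=\xi^ae_a$. The differential is
\[
d_G=d-\xi^a\iota_a .
\]
A homogeneous polynomial $P_i$ of degree $i$ is identified with the symmetric
$i$-linear map satisfying $P_i(x,\dots,x)=P_i(x)$.

\begin{thm}\label{thm:cartan}
Let $P=\omega+\sum_{i\ge1}P_i$ be a cocycle of degree $n+1$ in $C_G(M)$, with
$P_i\in(S^i(\g^\vee)\otimes\Omega^{n+1-2i}(M))^G$. Then the maps
\begin{equation}\label{eq:formula}
f_k=\sum_{i=1}^{\lfloor\frac{k+1}{2}\rfloor}
\frac{(-1)^i\,\vs(k)\,i!\,(k-i)!}{2^{i-1}\,(k-2i+1)!}\,\Alt_kT_{k,i},
\qquad 1\le k\le n,
\end{equation}
form an equivariant homotopy moment map for $\omega$. Here, with $m=k-2i+1$,
\[
T_{k,i}(x_1,\dots,x_k)=\iota_{v_{x_m}}\cdots\iota_{v_{x_1}}
P_i\bigl(x_{m+1},[x_{m+2},x_{m+3}],\dots,[x_{k-1},x_k]\bigr).
\]
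The assignment $P\mapsto(f_k)$ commutes with pullback along $G$-equivariant
maps.
\end{thm}

In \cite{CFRZ} the map $T_{k,i}$ is written
$\iota_\g^{k-2i+1}P_i(\cdot,[\cdot,\cdot],\dots,[\cdot,\cdot])$. To prove the
theorem we need two lemmas. The first does not involve $P$.

\begin{lemma}\label{lem:conj}
On $C^G$, for every real number $t$,
\[
\bd\,e^{tJ}=e^{tJ}\bigl(d+(1-2t)\,\delta+(t-t^2)K\bigr).
\]
\end{lemma}

\begin{proof}
We claim that, on $C^G$,
\begin{equation}\label{eq:comm}
[d,J]=-2\delta,\qquad[\delta,J]=K,\qquad[K,J]=0 .
\end{equation}
The second relation follows from $\delta\theta^a=-b^a$. The third holds because
the operators $\theta^a$ and $\iota_c$ all anticommute. For the first, Cartan's
formula gives $[d,J]=\theta^a(d\iota_a+\iota_ad)=\theta^a\cL_a$. If $\phi$ is an
invariant $k$-cochain, then
$\cL_{v_x}(\phi(y_1,\dots,y_k))=\sum_l\phi(y_1,\dots,[x,y_l],\dots,y_k)$, so
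\[
(\theta^a\cL_a\phi)(x_1,\dots,x_{k+1})
=\sum_j(-1)^{j-1}\sum_{l\ne j}
\phi(x_1,\dots,\widehat{x_j},\dots,[x_j,x_l],\dots,x_{k+1}),
\]
where the bracket takes the place of $x_l$. Move the bracket to the first slot.
Each pair $j<l$ then contributes $-(-1)^{j+l}\phi([x_j,x_l],\dots)$ twice, and
the sum is $-2\,\delta\phi$. This proves the claim.

The expansion $e^{-tJ}Xe^{tJ}=X+t[X,J]+\frac{t^2}{2}[[X,J],J]+\cdots$ now gives
\[
e^{-tJ}d\,e^{tJ}=d-2t\delta-t^2K,\qquad e^{-tJ}\delta\,e^{tJ}=\delta+tK .
\]
Adding these proves the lemma.
\end{proof}

Since the $b^a$ are even, we may substitute $sb^a$ for $\xi^a$ in any
$\Omega(M)$-valued polynomial $F$, where $s$ is a real parameter. Denote the
result by $F(sb)\in C$. With $\partial_a=\partial/\partial\xi^a$, define
\[
R(s)=P(sb),\qquad Q(s)=\theta^a\,(\partial_aP)(sb).
\]
Then $R(0)=\omega$, and
\begin{equation}\label{eq:Q}
Q(s)=\sum_{i\ge1}i\,s^{i-1}A_i,\qquad
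A_i=\theta^{c_1}b^{c_2}\cdots b^{c_i}\,P_i(e_{c_1},\dots,e_{c_i}).
\end{equation}
By Eq.\ \eqref{eq:alt}, $A_i$ is a multiple of the alternation of the
equivariant map $P_i(\cdot,[\cdot,\cdot],\dots,[\cdot,\cdot])$. Hence $Q(s)$
lies in $C^G$. It has total degree $n$.

\begin{lemma}\label{lem:QR}
We have $\delta Q(s)=-R'(s)$ and $(d-sK)\,Q(s)=JR(s)$.
\end{lemma}

\begin{proof}
Since $\delta\theta^a=-b^a$ and $\delta b^a=0$, the chain rule gives
$\delta Q(s)=-b^a(\partial_aP)(sb)=-R'(s)$. Next, applying $\partial_a$ to the
cocycle equation $(d-\xi^c\iota_c)P=0$ gives
\[
(d-\xi^c\iota_c)\,\partial_aP=\iota_aP .
\]
Substituting $\xi=sb$ turns this into $(d-sK)(\partial_aP)(sb)=\iota_aR(s)$. As
$d-sK$ anticommutes with $\theta^a$, we obtain
$(d-sK)Q(s)=-\theta^a\iota_aR(s)=JR(s)$.
\end{proof}

\begin{proof}[Proof of Thm.\ \ref{thm:cartan}]
The form $\omega=P(0)$ is closed and invariant. Put $s=t^2-t$, so that the
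operator in parentheses in Lemma \ref{lem:conj} is $d-sK-\dot s\,\delta$. The
two lemmas give
\begin{equation}\label{eq:key}
\bd\bigl(e^{tJ}Q(s)\bigr)
=e^{tJ}\bigl(JR(s)+\dot s\,R'(s)\bigr)
=\frac{d}{dt}\bigl(e^{tJ}R(s)\bigr).
\end{equation}
Both sides are polynomials in $t$, which we integrate over $[0,1]$. Since $s$
vanishes at both endpoints and $R(0)=\omega$, the cochain
\begin{equation}\label{eq:phi}
\varphi=-\int_0^1e^{tJ}Q(t^2-t)\,dt\in C^G
\qquad\text{satisfies}\qquad
\bd\varphi=\omega-e^J\omega .
\end{equation}
By Lemma \ref{lem:criterion}, the maps $f_k=\vs(k)\varphi_k$ form an equivariant
homotopy moment map.

It remains to read off the components. The cochain $J^mA_i$ has $k=m+2i-1$
arguments in $\g$. By Eq.\ \eqref{eq:Q}, its coefficient in $\varphi$ is
\[
\frac{(-1)^i\,i}{m!}\int_0^1t^{k-i}(1-t)^{i-1}\,dt
=\frac{(-1)^i\,i!\,(k-i)!}{m!\,k!}.
\]
Apply Eq.\ \eqref{eq:Jm} to $A_i$. Moving the odd factor
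$\theta^{c_1}b^{c_2}\cdots b^{c_i}$ to the right of
$\theta^{a_1}\cdots\theta^{a_m}$ cancels the sign $(-1)^m$. So, by the
definition of $b^c$ and Eq.\ \eqref{eq:alt},
\[
J^mA_i=\theta^{a_1}\cdots\theta^{a_m}\,\theta^{c_1}b^{c_2}\cdots b^{c_i}\,
\iota_{a_m}\cdots\iota_{a_1}P_i(e_{c_1},\dots,e_{c_i})
=\frac{k!}{2^{i-1}}\Alt_kT_{k,i}.
\]
The last two displays give Eq.\ \eqref{eq:formula}. Finally, this formula is
natural because pullback along an equivariant map commutes with each
$\iota_{v_x}$.
\end{proof}

\subsection{The Bott-Shulman-Stasheff model}
Let $\pi,\rho\colon G\times M\to M$ be the projection and the action. A cocycle
of degree $n+1$ in the Bott-Shulman-Stasheff complex is a sum
$\alpha=\sum_j\alpha_j$ with $\alpha_j\in\Omega^{n+1-j}(G^j\times M)$. We only
need the first two components of the cocycle equation, which are
\begin{equation}\label{eq:BSS}
d\alpha_0=0,\qquad d\alpha_1=\pi^*\alpha_0-\rho^*\alpha_0 .
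\end{equation}

Let $G$ act on $G\times M$ by $h\cdot(g,p)=(hg,p)$. Left-invariant forms give a
global coframe on $G$, so the map
$\lambda\beta\mapsto\lambda^L\wedge\pi^*\beta$ is an isomorphism
$C\to\Omega(G\times M)^G$. Here $\lambda^L$ is the left-invariant extension of
$\lambda$. The inverse map $r$ is evaluation along $\{e\}\times M$, with the
arguments from $\g$ placed first. Since $d\lambda^L=(\delta\lambda)^L$, we have
$r\,d=\bd\,r$. For compact $G$, a superscript $G$ on a form denotes its average.

\begin{thm}\label{thm:BSS}
Let $\alpha$ be a Bott-Shulman-Stasheff cocycle of degree $n+1$.
\begin{enumerate}
\item If $\alpha_0$ and $\alpha_1$ are invariant, then the maps
$f_k=\vs(k)\,r(\alpha_1)_k$, $1\le k\le n$, form a homotopy moment map for
$\alpha_0$.
\item If $G$ is compact, then the maps $f_k=\vs(k)\,r(\alpha_1^G)_k$,
$1\le k\le n$, form a homotopy moment map for $\alpha_0^G$.
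\end{enumerate}
\end{thm}

\begin{proof}
In case (1) put $(\omega,\eta)=(\alpha_0,\alpha_1)$, and in case (2) put
$(\omega,\eta)=(\alpha_0^G,\alpha_1^G)$. The map $\rho$ is equivariant and
$\pi^*\alpha_0$ is invariant. So in both cases Eq.\ \eqref{eq:BSS} gives
$d\omega=0$ and $d\eta=\pi^*\alpha_0-\rho^*\omega$. The derivative of $\rho$ at
$(e,p)$ is $(x,w)\mapsto w-v_x$, whence $r(\rho^*\omega)=e^J\omega$ by Eq.\
\eqref{eq:expJ}. Therefore $\bd\,r(\eta)+e^J\omega=\alpha_0$, which has no
component with $k\ge1$. Now apply Lemma \ref{lem:criterion}.
\end{proof}

\section{Relation to other work}\label{sec:others}

\subsection{Earlier proofs}
The only complete proof of Thm.\ \ref{thm:cartan} known to us is the one in
\cite[Appendix B]{CFRZ}. Shorter arguments exist for weaker statements.
Fr\'egier, Laurent-Gengoux and Zambon \cite[Sec.\ 4]{FLZ} give a direct proof
for cocycles of the form $\omega+P_1$. They attribute the general case to
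\cite{CFRZ} and also to work of Arias Abad and Uribe, which we have not been
able to consult. Miti and Ryvkin \cite{MR} give a model-independent proof of
existence for compact groups. Being cohomological, it does not produce Eq.\
\eqref{eq:formula}. Djounvouna \cite{Dj} states a version for relative forms,
and proves the case $\omega+P_1$ in detail.

Lemma \ref{lem:criterion} is the description of moment maps as primitives found
in \cite[Prop.\ 2.5]{FLZ}, \cite{RW} and \cite[Prop.\ 6.1]{CFRZ}. The proof of
Thm.\ \ref{thm:BSS} follows \cite{CFRZ}.

\subsection{Transgression}
The ingredients of our argument are classical. The integral \eqref{eq:phi} is a
transgression in the manner of Cartan \cite{Cartan} and Chern-Simons \cite{CS}:
the connection $t\theta$ has curvature $(t^2-t)b$. The same path and the same
Beta integral appear in \cite[Appendix B]{CFRZ}, in the computation over the
$1$-simplex. Conjugation by $e^{J}$ is the device by which Mathai-Quillen
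\cite{MQ} and Kalkman \cite{Kalkman} compare the Weil and Cartan models. The
identity $\theta^a\cL_a=-2\delta$ on invariants is a form of Koszul's formula
for $\delta$ \cite{Koszul}; see also \cite[Sec.\ 2.2]{AM}.

One could also reach Eq.\ \eqref{eq:phi} through the Weil model, by invoking the
Mathai-Quillen isomorphism and the Chern-Weil map of a family of connections.
The simplification made here is to apply Koszul's formula first. Then $d$,
$\delta$ and $K$ close up under commutation with $J$, as in Eq.\
\eqref{eq:comm}, and the two identities of Lemma \ref{lem:QR} are all that is
needed about $P$. We use neither the Weil algebra nor any simplicial object, and
we need no theorem saying that the Cartan map is a chain map.

\section{Concluding remarks}

Two further facts follow from the same computation.

\begin{itemize}
\item The proof of Thm.\ \ref{thm:cartan} never multiplies two forms on $M$, and
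it needs only infinitesimal invariance. With $\g$-invariants in place of
$G$-invariants, Eq.\ \eqref{eq:phi} therefore holds for Lie algebra actions
which do not integrate. It also holds for any complex with operators $\iota_x$
and $\cL_x$ obeying the Cartan relations, such as the relative de Rham complex
of \cite{Dj}.

\item The definitions of $R=R_P$, $Q=Q_P$ and $\varphi=\varphi_P$ make sense for
every $P\in C_G(M)$. The proof of Lemma \ref{lem:QR} then gives
$(d-sK)Q_P=JR_P-Q_{d_GP}$, and Eq.\ \eqref{eq:phi} becomes
\[
\bd\varphi_P+\varphi_{d_GP}=P(0)-e^JP(0).
\]
So adding $d_GS$ to a cocycle changes $\omega$ by $d(S(0))$, and changes
$\varphi$ by $S(0)-e^JS(0)-\bd\varphi_S$. That is, cohomologous Cartan cocycles
give moment maps which are equivalent in the sense of \cite[Sec.\ 7]{FLZ}.
\end{itemize}

\end{document}
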